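\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\stmap{st}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\can{can}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\mathfrak p}
\newcommand{\arc}[2]{\mathopen]#1,#2\mathclose[}

\title{A uniform proof of the cosheaf property\\ of Steinberg pro-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronetsky proved that the Steinberg pro-groups of Chevalley groups, general linear groups, and odd unitary groups form Zariski cosheaves of crossed pro-modules. We give one proof for all three classes, including the construction of the crossed module structure. It uses neither root elimination nor relative Steinberg groups, and the centrality of \(\mathrm K_2\) is a consequence rather than an input.
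\end{abstract}

\section{Introduction}

Let \(K\) be a unital commutative ring. Let \(G(\Phi, A)\) be a Chevalley, general linear, or odd unitary group over a locally finite \(K\)-algebra \(A\), with a root system \(\Phi\) of rank at least \(3\). Every \(s \in K\) determines a Steinberg pro-group \(\stlin\bigl(\Phi, A^{(\infty, s)}\bigr)\), the tower of the Steinberg groups of the homotopes \(A^{(s^n)}\). Such towers were introduced in \cite{lin, chev, unit} to prove that \(\mathrm K_2\) is central. The main result of Voronetsky's paper \cite[theorem 4]{cosheaves} says that they form a cosheaf of crossed pro-modules over \(G(\Phi, A)\), and also over \(\stlin(\Phi, A)\).

Most of the work behind this theorem goes into constructing the actions. In \cite{cosheaves} the construction rests on four earlier results, each proved class by class. These are root elimination, the actions of local groups, the centrality of \(\mathrm K_2\) \cite{lin, chev, unit}, and an explicit presentation of relative Steinberg groups \cite{rel-st, rel-stu}. They are used to identify the pro-groups with towers of relative Steinberg groups and to build a crossed square. The later version for isotropic reductive groups \cite[\S\S5--6]{isotropic} also depends on root elimination.

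We use none of these results. Besides the basic properties of the groups and of central extensions, we quote only the Gauss decomposition over semilocal rings. Write \(S(u)\) for the Steinberg group of \(A^{(u)}\). We prove the following, with an exponent \(N\) independent of \(u \in K\):
\begin{itemize}
\item Conjugation by a root element lifts to a homomorphism \(S(u^N) \to S(u)\) (theorem \ref{root-conj}).
\item The kernel of \(S(u) \to G(\Phi, A)\) centralizes the image of \(S(u^N)\) (theorem \ref{central}).
\item Conjugation by any element of \(G(\Phi, A)\) lifts as well. Hence the Steinberg pro-groups are crossed pro-modules in a unique way (theorem \ref{action}).
\item The gluing theorem and the cosheaf theorem \cite[theorems 3, 4]{cosheaves} hold in their original generality (theorem \ref{cosheaf}).
\end{itemize}
The other theorems of \cite{cosheaves} are not needed, and we do not reprove them.

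The main simplification is in the first step. An element with root \(\delta\) visibly acts on the group obtained by omitting \(\pm\delta\) from the Steinberg presentation. Root elimination asserts that this omission changes nothing. We only check that it gives a central extension, and then show that the action on the Schur multiplier is trivial. Every defining relation is fixed by a cocharacter, so the multiplier satisfies a linear recurrence under the torus. This recurrence replaces a root element by its contractions, and these act by inner automorphisms.

Several ideas are borrowed. Omitting a root, lemma \ref{generation}, and checking relations on the roots outside a plane come from \cite{lin, chev, unit}. Lifting root elements as commutators goes back to Steinberg, see \cite{milnor, stein}. The contraction argument is modeled on Mautner's lemma \cite{mautner}. Lemma \ref{gauss-words} is Tavgen's rank reduction \cite{tavgen, ssv}, and it is a bounded form of the presentation in \cite[proposition 5]{unit}. Lemma \ref{gluing} is a quantitative form of the partition of unity in \cite[lemma 7, theorem 3]{cosheaves}. Actions are also constructed by gluing in \cite[theorem 5]{cosheaves} and \cite{isotropic}.

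\section{Root subgroups and homotopes}

We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\). The root system \(\Phi\) is irreducible of rank \(\ell \geq 3\), and \(G = G(\Phi, A)\) belongs to one of the classes of \cite[\S2]{cosheaves}:
\begin{itemize}
\item \(G\) is a simply connected Chevalley group over a commutative algebra \(A\) integral over \(K\);
\item \(G\) is the unit group of a locally finite \(K\)-algebra \(A = R\) with a complete family of \(\ell + 1\) full orthogonal idempotents \(e_i\);
\item \(G\) is the unitary group of a locally finite odd form \(K\)-algebra \(A = (R, \Delta)\) with a strong orthogonal hyperbolic family, with idempotents \(e_{\pm 1}, \ldots, e_{\pm\ell}\).
\end{itemize}
The root homomorphisms are \(t_\alpha \colon P_\alpha(A) \to G\). In the unitary case the roots \(\e_j\) are called \textit{ultrashort}. We discard the roots \(2\e_j\), since their root subgroups lie in the ultrashort ones. This does not change the Steinberg groups.

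A \textit{plane} is a two-dimensional subspace spanned by roots. For independent roots \(\alpha\), \(\beta\) let \([\alpha, \beta]\) and \(\arc\alpha\beta\) be the sets of roots in the closed and the open cone spanned by them. The Steinberg relations are
\[x_\alpha(p)\, x_\alpha(q) = x_\alpha(p \dotplus q), \qquad [x_\alpha(p), x_\beta(q)] = \prod_{\gamma \in \arc\alpha\beta} x_\gamma\bigl(f^\gamma_{\alpha\beta}(p, q)\bigr).\]
Call \(\Sigma \subseteq \Phi\) \textit{unipotent} if it is cut out by a convex cone not containing \(0\). The corresponding subgroup \(U_\Sigma\) is the product of its root subgroups, with unique factorization, and it is presented by the Steinberg relations for \(\Sigma\). For a linear functional \(\lambda\) we put \(U_\lambda = U_{\{\lambda > 0\}}\).

The \textit{homotope} \(A^{(u)}\) for \(u \in K\) is a crossed module over \(A\) \cite[\S3]{cosheaves}. It has the products \(a^{(u)} b^{(u)} = (abu)^{(u)}\) and, in the unitary case, \(p^{(u)} \cdot a^{(u)} = (p \cdot au)^{(u)}\). Denote its groups by \(P_\alpha(u)\), \(U_\Sigma(u)\), \(G(u)\). Let \(S(u)\) be the group generated by the \(P_\alpha(u)\) with the Steinberg relations, and let \(\stmap \colon S(u) \to G\) be the natural map. Then \(G(u)\) is a crossed module over \(G\), \(S(1) = \stlin(\Phi, A)\), and \(\stlin\bigl(\Phi, A^{(\infty, s)}\bigr)\) is the tower \((S(s^n))_n\). We call \(u\) the \textit{level} and omit the transition maps from level \(uk\) to level \(u\) from the notation. If \(\up g{t_\beta(q)}\) lies in some \(U_\Sigma(u)\), then \(\up g{x_\beta(q)}\) denotes its image in \(S(u)\).

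For ultrashort \(\alpha = \e_j\) the elements of \(P_\alpha(u)\) are \(p^{(u)} \dotplus \phi(y^{(u)})\) with \(p \in P_\alpha(A)\) and \(y \in e_{-j} R e_j\). The second summand is central and additive in \(y\), and \(\phi(y)^{(u)} = \phi((yu)^{(u)})\). For the other roots \(P_\alpha(u)\) is a copy of the \(K\)-module \(P_\alpha(A)\), and all terms with \(\phi\) should be ignored. The defining relations of homotopes show that the following rules give commuting homomorphisms:
\[\begin{array}{lll}
\text{transition} & P_\alpha(uk) \to P_\alpha(u), & (p, y) \mapsto (p \cdot k,\, yk); \\
\text{multiplication by } k & P_\alpha(u) \to P_\alpha(u), & (p, y) \mapsto (p \cdot k,\, yk^2); \\
\sigma_k & P_\alpha(u) \to P_\alpha(uk), & (p, y) \mapsto (p \cdot k,\, yk^3); \\
\tau_k & P_\alpha(uk^2) \to P_\alpha(u), & (p, y) \mapsto (p \cdot k,\, y).
\end{array}\]
At level \(u\) we have \(\sigma_k(q) = q \cdot k^2\) and \(\tau_k(q) \cdot k = q\), so \(\tau_k\) is division by \(k\). The axioms of odd form algebras give, for \(a \in P_\alpha(A)\) and \(q \in P_\alpha(u)\),
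\begin{equation} \label{quadratic}
q \cdot (k + l) = q \cdot k \dotplus \phi(kl \rho(q)) \dotplus q \cdot l, \qquad \up{a \cdot l}{(q \cdot k)} = q \cdot k \dotplus \phi(kl\, y_{a, q}),
\end{equation}
where \(y_{a, q}\) does not depend on \(k\), \(l\). If \(t \in \sum_i k_i^2 K\), then (\ref{quadratic}) and the maps \(\sigma_{k_i}\) show that the images of the \(P_\alpha(vk_i)\) generate a subgroup containing \(P_\alpha(v) \cdot t\). Using also \(\tau_t\), we get
\begin{equation} \label{partition}
\text{the image of } P_\alpha(vt^2) \text{ in } P_\alpha(v) \text{ lies in the sum of the images of the } P_\alpha(vk_i).
\end{equation}

Let \(\Lambda = \Hom(\mathbb Z\Phi, \mathbb Z)\). For \(\lambda \in \Lambda\) non-negative on \(\alpha\) and \(\beta\) the commutator maps are homogeneous:
\begin{equation} \label{homogeneous}
f^\gamma_{\alpha\beta}\bigl(p \cdot k^{\lambda(\alpha)}, q \cdot k^{\lambda(\beta)}\bigr) = f^\gamma_{\alpha\beta}(p, q) \cdot k^{\lambda(\gamma)}.
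\end{equation}
This includes the mixed case \(p \in P_\alpha(A)\), \(q \in P_\beta(u)\). Wherever multiplication by \(k\) is invertible, negative exponents are allowed too.

A number is called \textit{bounded} if it has an upper bound depending only on \(\Phi\) and \(A\). We write \(u^\bullet\) for a power of \(u\) with a bounded exponent, which may change from one occurrence to the next.

Every root, and every plane with an irreducible root system, lies in a three-dimensional subspace meeting \(\Phi\) in an irreducible system. After rescaling the roots, this system consists of the vectors \(\e_i + \e_j\) and possibly the \(\e_i\). Here \(i, j \in \{\pm 1, \pm 2, \pm 3\}\), \(|i| \neq |j|\), and \(\e_{-i} = -\e_i\). For distinct \(|i|, |j|, |k|\) we call
\[(\e_i + \e_k,\, \e_j - \e_k) \text{ a \textit{splitting} of } \e_i + \e_j, \qquad (\e_k,\, \e_i - \e_k) \text{ a \textit{splitting} of } \e_i,\]
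of the first and the second kind respectively. The \textit{support} of a splitting \((\eps, \eps')\) of \(\nu\) is \([\eps, \eps'] \setminus \{\nu\}\). For the second kind it contains one more root, \(\e_i + \e_k\). Every root has splittings in two different planes. So for any plane \(\Pi \ni \nu\) some splitting of \(\nu\) has support outside \(\Pi\).

\begin{lemma} \label{generation}
Let \((\eps, \eps')\) be a splitting of \(\nu\) and \(p \in P_\nu(u^3)\). In \(U_{[\eps, \eps']}(u)\) the element \(t_\nu(p)\) is a product of a bounded number of commutators \([t_\beta(b), t_{\eps'}(c)]\) with \(\beta\) in the support and, for the second kind, of factors \(t_{\e_i + \e_k}(d)\).
\end{lemma}
\begin{proof}
It suffices to write \(p\) as a bounded sum of elements \(f^\nu_{\beta\eps'}(b, c)\). First let \(u = 1\). For Chevalley groups \(f^\nu_{\eps\eps'}(b, c)\) is \(\pm bc\) or \(\pm bc^2\), and we take \(c = 1\).

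In the other cases fix decompositions \(e_i = \sum_r a_r c_r\) with \(a_r \in e_i R e_k\) and \(c_r \in e_k R e_i\). If \(\nu\) is not ultrashort, then \(f^\nu_{\eps\eps'}\) is, up to sign, the multiplication of Peirce components. Here we use \(p = pe_i = \sum_r (pa_r) c_r\) for suitable indices. If \(\nu\) is ultrashort, then the two maps \(f^\nu_{\beta\eps'}\) are, up to signs, \(b \cdot c\) and \(\phi(bc)\). We expand \(p = p \cdot \sum_r a_r c_r\) as the sum of the \((p \cdot a_r) \cdot c_r\) and a term \(\phi(y)\), and use \(\phi(y) = \sum_r \phi((ya_r) c_r)\).

For general \(u\) the products in \(A^{(u)}\) insert a factor \(u\) or \(u^2\), and the transition from level \(u^3\) supplies it.
\end{proof}

Thus the image of \(S(u^9)\) in \(S(u)\) lies in the derived subgroup. Also, for any plane \(\Pi\), the image of \(S(u^3)\) lies in the subgroup generated by the roots outside \(\Pi\). Each of these roots belongs to some \(U_\lambda\) with \(\lambda|_\Pi = 0\), and \(U_\lambda\) is normalized by the root elements with roots in \(\Pi\). So an identity between conjugations by such elements may be verified inside the groups \(U_\lambda\). We call this \textit{checking outside \(\Pi\)}.

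\begin{lemma} \label{redundant}
Consider homomorphisms \(y_\beta\) from the \(P_\beta(u)\) to a group.
\begin{enumerate}
\item If the commutator relations hold in all planes except one, then at level \(u^\bullet\) they all hold.
\item Let the \(y_\beta\) be given only for \(\beta \neq \pm\delta\), and let the commutator relations hold in all planes not containing \(\delta\). Then at level \(u^\bullet\) they hold for all pairs \((\mu, \nu)\) with \(\pm\delta \notin [\mu, \nu]\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\mu\), \(\nu\) span a plane \(\Pi\) in which the relation is to be proved. Take a splitting \((\eps, \eps')\) of \(\nu\) with support outside \(\Pi\). Let \(\Sigma\) be the set of roots other than \(\mu\) in the cone spanned by \(\mu, \eps, \eps'\). Suppose that the relations inside \(\Sigma\) hold, so that the \(y_\beta\) define a homomorphism on \(U_\Sigma\). For \(\beta\) in the support the relation for \((\mu, \beta)\) holds by assumption. Hence \(y_\mu(p)\) conjugates these \(y_\beta(b)\) as \(t_\mu(p)\) does in \(U_\Sigma\). By lemma \ref{generation} the same is true for \(y_\nu(q)\) after cubing the level. This is the relation for \((\mu, \nu)\).

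The roots of \(\Sigma\) lying in \(\Pi\) are those of \([\mu, \nu] \setminus \{\mu\}\). So the first claim follows by induction on the angle between \(\mu\) and \(\nu\).

In the second claim \(\delta \in \Pi\), and \(\mu\), \(\nu\) lie on the same side of \(\mathbb R\delta\). Then \(\Pi\) is irreducible and \(\pm\delta \notin \Sigma\). Up to symmetry there are four cases:
\[\begin{array}{c|c|c|c|c}
\mu,\ \nu & \pm\delta & \eps,\ \eps' & \Sigma \setminus [\eps, \eps'] & \text{pairs} \\ \hline
\e_1,\ \e_1 + \e_2 & \e_2 \text{ or } \e_1 - \e_2 & \e_1 - \e_3,\ \e_2 + \e_3 & \text{none} & \text{none} \\
\e_1 + \e_2,\ \e_1 + \e_3 & \e_2 - \e_3 & \e_1 - \e_2,\ \e_2 + \e_3 & \e_1 \text{ (if a root)} & \text{none} \\
\e_1 - \e_2,\ \e_1 + \e_2 & \e_2 & \e_1 - \e_3,\ \e_2 + \e_3 & \e_1,\ \e_1 + \e_3 & (\e_1, \e_1 + \e_2) \\
\e_1,\ \e_2 & \e_1 - \e_2 & \e_3,\ \e_2 - \e_3 & \e_1 + \e_2,\ \e_1 + \e_3 & (\e_2, \e_1 + \e_2), \\
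&&&& (\e_1 + \e_3, \e_2 + \e_3)
\end{array}\]
The last column lists the pairs in \(\Sigma\) whose plane contains \(\delta\). Each of them is covered by one of the first two rows.
\end{proof}

\section{Conjugation by root elements}

\begin{theorem} \label{root-conj}
For all \(u \in K\) and \(a \in P_\delta(A)\) there is a homomorphism \(c_a \colon S(u^\bullet) \to S(u)\) such that \(c_a(x_\beta(q)) = \up{t_\delta(a)}{x_\beta(q)}\) for \(\beta \neq -\delta\).
\end{theorem}

To avoid keeping track of levels, we pass to sequences. Fix a sequence \(\mathbf u = (u_i)\) in \(K\). Let \(\widehat G\) be the group of sequences \(g_i \in G(u_i^{n_i})\) with \(n_i \to \infty\). Two sequences are identified if, for some \(m_i \to \infty\), almost all their terms agree at level \(u_i^{m_i}\). Define \(\widehat P_\alpha\) and \(\widehat U_\Sigma\) in the same way. Let \(\widehat S\) be the abstract group generated by the \(\widehat P_\alpha\) with the Steinberg relations.

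Applied termwise, lemma \ref{generation} holds for these groups with no change of level, and therefore so does lemma \ref{redundant}. In this section a \textit{root element} is \(t_\delta(a) \in G^{\mathbb N}\) for a sequence \(a \in P_\delta(A)^{\mathbb N}\). It acts on \(\widehat G\) termwise.

Let \(\widehat S_\delta\) be generated by the \(\widehat P_\beta\) for \(\beta \neq \pm\delta\), subject to additivity and the commutator relations in the planes not containing \(\delta\). By lemma \ref{redundant}(2) it receives homomorphisms from all \(\widehat U_\lambda\) with \(\lambda(\delta) = 0\). Every defining relation comes from one of these groups, and they are normalized by \(t_{\pm\delta}(a)\). Hence \(t_{\pm\delta}(a)\) acts on \(\widehat S_\delta\).

\begin{lemma} \label{central-ext}
The group \(\widehat S_\delta\) is a perfect central extension of \(\widehat S\). Any preimage of \(x_{\pm\delta}(p)\) acts on it by conjugation as \(t_{\pm\delta}(p)\).
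\end{lemma}
\begin{proof}
Every root \(\nu \neq \pm\delta\) has a splitting in a plane not containing \(\delta\). This splitting may be taken of the first kind if \(\nu\) has one of that kind. By lemma \ref{generation}, \(\widehat S_\delta\) is perfect and is generated by the roots outside any plane \(\Pi \ni \delta\). The same lemma shows that it maps onto \(\widehat S\).

Send \(x_\beta(p)\) to the inner automorphism of \(\widehat S_\delta\) if \(\beta \neq \pm\delta\), and to the action of \(t_\beta(p)\) otherwise. The Steinberg relations in a plane \(\Pi \ni \delta\) hold for these automorphisms by checking outside \(\Pi\), and the others hold by definition. So the conjugation action of \(\widehat S_\delta\) on itself factors through the resulting homomorphism \(\widehat S \to \Aut(\widehat S_\delta)\).
\end{proof}

\begin{lemma} \label{mautner}
The root elements \(t_{\pm\delta}(a)\) act trivially on \(\mathrm H_2(\widehat S_\delta, \mathbb Z)\).
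\end{lemma}
\begin{proof}
For \(m_i \to \infty\) put \(v_i = u_i^{m_i}\), and let \(\widehat P_\beta(\mathbf v)\), \(\widehat S_\delta(\mathbf v)\) be the groups built from this sequence. Then \(\widehat P_\beta\) is the direct limit of the \(\widehat P_\beta(\mathbf v)\) as \(m_i\) grows more and more slowly. Indeed, an element or an equality at the levels \(u_i^{n_i}\) is already present for \(m_i = \lfloor\sqrt{n_i}\rfloor\). So any class in \(\mathrm H_2(\widehat S_\delta)\) comes from some \(z \in \mathrm H_2(\widehat S_\delta(\mathbf v))\).

Multiplication by \(\mathbf v\) is bijective on \(\widehat P_\beta(\mathbf v)\), with the inverse \((\tau_{v_i})\). Let \(F / N\) be the defining presentation of \(\widehat S_\delta(\mathbf v)\). The lattice \(\Lambda\) acts on the free group \(F\) by \(x_\beta(p) \mapsto x_\beta(p \cdot \mathbf v^{\lambda(\beta)})\). By (\ref{homogeneous}) it permutes the defining relators.

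The roots of each relator span a subspace not containing \(\delta\). So there are \(\lambda_1, \ldots, \lambda_m \in \Lambda\) with \(\lambda_j(\delta) > 0\) such that each relator is fixed by one of them. Hence the element \(\prod_j (1 - \lambda_j)\) of the group ring annihilates \(N / [F, N]\). By Hopf's formula this module contains \(\mathrm H_2(\widehat S_\delta(\mathbf v))\).

It follows that \(\theta = (t_\delta(a) - 1) z\) is an integer combination of the classes
\[\lambda\theta = \bigl(t_\delta(a \cdot \mathbf v^{\lambda(\delta)}) - 1\bigr) \lambda z \qquad \text{with } \lambda(\delta) > 0.\]
The sequence \(a \cdot \mathbf v^{\lambda(\delta)}\) comes from the levels \(v_i = u_i^{m_i}\), that is, from \(\widehat P_\delta\). By lemma \ref{central-ext} it acts on \(\widehat S_\delta\) by an inner automorphism. Therefore every \(\lambda\theta\) vanishes in \(\mathrm H_2(\widehat S_\delta)\), and so does \(\theta\). The case of \(-\delta\) is the same.
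\end{proof}

\begin{lemma} \label{descent}
Every root element \(t_\delta(a)\) induces an automorphism of \(\widehat S\) sending \(x_\beta(q)\) to \(\up{t_\delta(a)}{x_\beta(q)}\) for \(\beta \neq -\delta\).
\end{lemma}
\begin{proof}
Let \(E \to \widehat S\) be the universal central extension \cite[\S5]{milnor}. By lemma \ref{central-ext}, \(E\) is also the universal central extension of each \(\widehat S_\delta\). So all root elements act on \(E\), and \(t_{\pm\delta}(a)\) fixes the kernel of \(E \to \widehat S_\delta\) by lemma \ref{mautner}. We show that all root elements fix the kernel of \(E \to \widehat S\).

Any relation in \(G^{\mathbb N}\) between root elements from one plane holds for their actions on \(E\). Indeed, it holds modulo the center by checking outside the plane, and \(E\) is perfect. By lemma \ref{generation} for \(u = 1\), an element of \(E\) fixed by the root elements from the support of a splitting of \(\nu\) is also fixed by those with root \(\nu\).

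Choose a splitting \((\eps, \eps')\) for every root \(\beta\), of the first kind when possible, and put \(B_\beta = \arc\eps{\eps'}\). Then \(B_\beta = \{\beta\}\), except that \(B_{\e_i} = \{\e_i, \e_i + \e_k\}\) in the classical types with roots on the coordinate axes. Lift \(x_\beta(p)\) to \(\widetilde x_\beta(p) \in E\) by the word from lemma \ref{generation}. Here commutators have canonical lifts, and for the factors with root \(\e_i + \e_k\) we use their own lifts of the first kind.

By lemmas \ref{redundant}(2) and \ref{central-ext}, the commutator relation for \((\mu, \nu)\) holds in \(\widehat S_\delta\) whenever \(\pm\delta \notin \arc\mu\nu\). In this statement \(x_{\pm\delta}(p)\) means any preimage. Consequently \(\widetilde x_\beta(p)\) maps to the generator \(x_\beta(p) \in \widehat S_\delta\) unless \(\pm\delta \in B_\beta\).

The kernel of \(E \to \widehat S\) is generated by the values \(z\) of the Steinberg relators on these lifts. For such a \(z\), let \(B\) be the union of the \(B_\beta\) over the roots \(\beta\) on the right-hand side of the relation. If \(\pm\delta \notin B\), then \(z\) vanishes in \(\widehat S_\delta\), so it is fixed by \(t_{\pm\delta}(a)\).

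A set \(\arc\mu\nu\) has at most two roots, and in the classical types at most one of them is on an axis. So either \(B\) lies in a plane, or \(B = \{\e_1, \e_1 + \e_2, \e_1 + \e_3\}\) up to numbering. In the second case the splitting \((\e_1 - \e_2, \e_3 + \e_2)\) and its negative take care of \(\pm(\e_1 + \e_3)\). In both cases \(z\) is fixed by the root elements outside a plane, and hence by all of them.

Thus the action of \(t_\delta(a)\) descends to \(\widehat S\). It is given by the required formula for \(\beta \neq \pm\delta\). The case \(\beta = \delta\) follows from lemma \ref{generation}, since \(t_\delta(a)\) normalizes \(\widehat U_{[\eps, \eps']}\) for a splitting of \(\delta\).
\end{proof}

\begin{proof}[Proof of theorem \ref{root-conj}]
For each \(n\) define a map from the generators of \(S(u^{3n})\) to \(S(u)\). For \(\beta \neq -\delta\) use the formula in the statement. For \(-\delta\) write the generator, by lemma \ref{generation}, as a bounded word of level \(u^n\) in roots other than \(\pm\delta\), and apply the formula to each letter. We claim that for some \(n\), independent of \(u\) and \(a\), this map respects the Steinberg relations.

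Otherwise there are \(n_i \to \infty\), elements \(u_i\), \(a_i\), and a violated relation for each \(i\). Passing to a subsequence, we may assume that all the roots and the shapes of the words are constant. These data form a Steinberg relation in \(\widehat S\), which is respected by the automorphism from lemma \ref{descent}. Map \(\widehat S\) to \(\prod_i S(u_i)\) modulo the eventually trivial sequences. We see that the \(i\)-th relation is respected for large \(i\), a contradiction.
\end{proof}

\section{Local actions and centrality}

Fix a prime ideal \(\p\) of \(K\). Let \(S_\p(u)\) and \(G_\p(u)\) be the formal projective limits of the \(S(uk)\) and \(G(uk)\) over \(k \notin \p\). Division by such \(k\) is available in the limit of the \(A^{(uk)}\). So the action of \(G\) extends to an action of \(G(\Phi, A_\p)\) on \(G_\p(u)\) by automorphisms of the pro-group.

For a line or a plane \(V\) let \(L_V \leq G(\Phi, A_\p)\) be the standard Levi subgroup with the roots \(\Phi \cap V\). In the linear and unitary cases it is the corresponding block diagonal subgroup. If \(\lambda|_V = 0\), then \(L_V\) normalizes \(U_\lambda\), both in \(G(\Phi, A_\p)\) and in \(G_\p(u)\). If \(\lambda\) vanishes on no other roots, then the product map on \(U_{-\lambda} \times L_V \times U_\lambda\) is injective.

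We quote the \textit{Gauss decomposition}. Let \(\omega\) be a root, ultrashort in the unitary case, and let \(\lambda\) vanish on no roots except \(\pm\omega\). Then
\begin{equation} \label{gauss}
G(\Phi, A_\p) = U_\lambda\, U_{-\lambda}\, U_\lambda\, L_{\mathbb R\omega}.
\end{equation}
Over semilocal rings this is \cite[XXVI, corollary 5.2]{sga3} for Chevalley groups and \cite[proposition 5]{unit} for unitary groups. For linear groups it is block Gaussian elimination modulo the radical, see also \cite{lin}. The algebra \(A_\p\) is a directed union of semilocal ones by local finiteness.

Let \(\Pi \ni \omega\) be a plane, and let \(U^\pm\) correspond to the two halves of \(\Pi \setminus \mathbb R\omega\). Then
\begin{equation} \label{gauss-plane}
L_\Pi = U^+\, U^-\, U^+\, L_{\mathbb R\omega}.
\end{equation}
Indeed, take \(\lambda_0\) vanishing exactly on the roots of \(\Pi\), and \(\lambda\) close to it. By (\ref{gauss}), any \(g \in L_\Pi\) equals \(l v_1 v_2 v_3\), where \(l\) is in the right-hand side of (\ref{gauss-plane}), \(v_1, v_3 \in U_{\lambda_0}\), and \(v_2 \in U_{-\lambda_0}\). The injectivity above forces \(v_2 = 1\) and \(g = l\).

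Fix \(\omega\). A \textit{letter} is a root element of \(G(\Phi, A_\p)\) or an element of \(L_{\mathbb R\omega}\). A letter of the second sort is said to have root \(\omega\).

Two morphisms \(S_\p(u^\bullet) \to S_\p(u)\) that agree on the roots outside a plane become equal after tripling the exponent. Equalities between such morphisms are understood after a bounded increase of the exponent. In particular, the bounds do not depend on \(u\), on \(\p\), or on the letters.

\begin{lemma} \label{letters}
For every letter \(\gamma\) with root \(\delta\) there is a morphism \(c_\gamma \colon S_\p(u^\bullet) \to S_\p(u)\) sending \(x_\beta(q)\) to \(\up\gamma{x_\beta(q)}\) for \(\beta \neq \pm\delta\).
\end{lemma}
\begin{proof}
For \(a \in P_\delta(A)\) apply theorem \ref{root-conj} at all levels \(uk\). The resulting maps agree on the roots other than \(\pm\delta\), so they form a morphism \(c_a\). Any root letter is \(t_\delta(a \cdot k^{-\lambda(\delta)})\) with \(k \notin \p\), \(\lambda \in \Lambda\), and \(\lambda(\delta) > 0\). By (\ref{homogeneous}), the rule \(x_\beta(q) \mapsto x_\beta(q \cdot k^{\lambda(\beta)})\) defines an automorphism \(\lambda\) of \(S_\p(u)\). We take \(c_\gamma = \lambda^{-1} c_a \lambda\). For a word \(w\) of bounded length, \(c_w\) denotes the composite over its letters.

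Now let \(\gamma \in L_{\mathbb R\omega}\). Choose a root \(\omega' \neq \pm\omega\), ultrashort in the unitary case, and let \(\Pi\) be spanned by \(\omega\) and \(\omega'\). By (\ref{gauss-plane}) we have \(\gamma = w\gamma'\), where \(\gamma' \in L_{\mathbb R\omega'}\) and \(w\) is a bounded word in root letters from \(\Pi\). Put
\[y_\beta(q) = \up\gamma{x_\beta(q)} \ \text{ for } \beta \neq \pm\omega, \qquad y'_\beta(q) = c_w\bigl(\up{\gamma'}{x_\beta(q)}\bigr) \ \text{ for } \beta \neq \pm\omega'.\]
Both families are additive. The first satisfies the commutator relations in the planes not containing \(\omega\), and the second in the planes not containing \(\omega'\).

The two families agree for \(\beta \notin \Pi\) by checking outside \(\Pi\). They agree on the other common roots by lemma \ref{generation}, since a splitting with support outside \(\Pi\) lies in a plane containing neither \(\omega\) nor \(\omega'\). Together they satisfy the relations in all planes except \(\Pi\), and lemma \ref{redundant}(1) gives \(c_\gamma\).
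\end{proof}

The morphisms \(c_\gamma\) commute with the transition maps and lift the action of \(\gamma\) on \(G_\p(u)\), because this is so on the roots other than \(\pm\delta\). A \textit{move} replaces a subword whose roots lie in one plane by a word in the same plane with the same value. By checking outside that plane, a move between bounded words does not change \(c_w\).

A \textit{Gauss word} for \(\lambda\) is a word \(v_1 v_2 v_3 d\) as in (\ref{gauss}). Here each \(v_j\) is an ordered product with one letter for each root of \(U_{\pm\lambda}\).

\begin{lemma} \label{gauss-words}
Fix \(\lambda\). For a letter \(\gamma\) and a Gauss word \(w\) there is a Gauss word \(w'\) with the value of \(\gamma w\) such that \(c_\gamma c_w = c_{w'}\). If \(w\) has value \(1\), then \(c_w\) is the transition map.
\end{lemma}
\begin{proof}
We use a bounded number of moves on bounded words. The planes \(\Pi \ni \omega\) cut the space of functionals vanishing at \(\omega\) into chambers. Let \(\Pi\) define a wall of the chamber of \(\lambda\), and let \(\lambda_0\) be a generic point of this wall.

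Commuting a letter past a root letter whose root is not opposite to its own is a move, as long as the two roots are independent. Merging two root letters with the same root is also a move. Such moves turn \(w\) into \(l v_1 v_2 v_3\), where the roots of \(l\) lie in \(\Pi\) and the \(v_j\) are words in \(U_{\pm\lambda_0}\). By (\ref{gauss-plane}), one more move puts \(l\) into Gauss form for either side of the wall. This remains true after multiplying \(l\) on the left by a letter from \(\Pi\). Reversing the first moves gives a Gauss word for \(\lambda\) or for the adjacent chamber.

So we may walk to a chamber with a wall whose plane contains the root of \(\gamma\), absorb \(\gamma\), and walk back. This proves the first claim.

If \(v_1 v_2 v_3 d = 1\), then the injectivity of the product map gives \(v_2 = d = v_1 v_3 = 1\). Collecting the letters of \(v_1 v_3\) reduces the word to the empty one.
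\end{proof}

\begin{theorem} \label{central}
There is a bounded \(N\) such that, for all \(u \in K\), the kernel of \(\stmap \colon S(u) \to G\) centralizes the image of \(S(u^N)\).
\end{theorem}
\begin{proof}
For a Gauss word \(w\) let \(\bar c_w \colon S_\p(u^\bullet) \to S(u)\) be induced by \(c_w\). Let \(y = x_\delta(p)\) be a generator of \(S(u)\), with image \(\gamma \in G(\Phi, A_\p)\). After passing to \(S(u)\), the morphism \(c_\gamma\) becomes conjugation by \(y\), since the two agree on the roots other than \(\pm\delta\). So lemma \ref{gauss-words} gives
\[\up y{\bar c_w} = \bar c_{w'} \quad \text{on } S_\p(u^N)\]
for a single bounded \(N\) and all \(\p\), \(y\), \(w\).

Conjugation in the target does not change the domain. Hence we may iterate this equality along an arbitrarily long word \(z \in S(u)\), starting from the trivial Gauss word. If \(\stmap(z) = 1\), we end with a Gauss word of value \(1\). By the second claim of lemma \ref{gauss-words}, \(z\) centralizes the image of \(S(u^N k)\) for some \(k \notin \p\).

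As \(\p\) varies, finitely many of these \(k\) generate the unit ideal. By (\ref{partition}) with \(t = 1\), the images of the corresponding groups \(S(u^N k)\) generate \(S(u^N)\).
\end{proof}

From now on \(N\) is this exponent. Two homomorphisms \(S(v) \to S(u^N)\) with the same composite to \(G\) agree on commutators after passing to \(S(u)\). Hence
\begin{equation} \label{rigidity}
\text{they induce the same homomorphism } S(v^9) \to S(u).
\end{equation}

\section{Cosheaf properties}

\begin{lemma} \label{gluing}
Let \(u \in \sum_{i = 1}^r k_i^4 K\), and let \(h_i \colon S(uk_i) \to H\) be group homomorphisms. Suppose that for all \(i\), \(j\)
\begin{enumerate}
\item[(a)] \(h_i\) and \(h_j\) agree on \(S(uk_ik_j)\);
\item[(b)] \(\up{h_i(x_\alpha(p))}{h_j(x_\beta(q))} = h_j\bigl(\up{t_\alpha(a)}{x_\beta(q)}\bigr)\) for \(\alpha \neq -\beta\), where \(a \in P_\alpha(A)\) is the image of \(p\).
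\end{enumerate}
Then there is a homomorphism \(S(u^5) \to H\) that agrees with each \(h_i\) on \(S(u^5 k_i)\).
\end{lemma}
\begin{proof}
Fix \(\alpha\) and write \(h_i(p)\) for \(h_i(x_\alpha(p))\). Suppose that \(p_i \in P_\alpha(uk_i)\) have zero sum in \(P_\alpha(u)\), and put \(\chi(k) = \prod_i h_i(p_i \cdot k)\). By (a),
\[\chi(k_j^2 t) = h_j\bigl(\sigma_{k_j}(p_1 \dotplus \ldots \dotplus p_r) \cdot t\bigr) = 1.\]
By (b) and (\ref{quadratic}) we have \(\chi(k + l) = \chi(k) \chi(l) \zeta(kl)\). Here \(\zeta(m) = \prod_j h_j(\phi(m y_j))\) for some fixed \(y_j\), so \(\zeta\) is additive. It follows that \(\zeta\) is trivial on each \(k_j^4 K\), and hence on their sum. On this ideal \(\chi\) is then a homomorphism trivial on generators, so \(\chi(u) = 1\). Taking \(p_i = \tau_u(q_i)\), we obtain
\begin{equation} \label{koszul}
\prod\nolimits_i h_i(q_i) = 1 \quad \text{whenever } q_i \in P_\alpha(u^3 k_i) \text{ have zero sum in } P_\alpha(u^3).
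\end{equation}

For a unipotent set \(\Sigma\) let \(W_\Sigma \leq U_\Sigma(u^3) \times H\) be generated by the pairs \(\bigl(t_\alpha(q), h_i(x_\alpha(q))\bigr)\) with \(\alpha \in \Sigma\) and \(q \in P_\alpha(u^3 k_i)\). By (b) these pairs obey the commutator formula. So each element of \(W_\Sigma\) is an ordered product with one factor for each \(\alpha\) and \(i\). By (\ref{koszul}), an element with trivial first component is trivial.

Thus \(W_\Sigma\) is the graph of a homomorphism, and by (\ref{partition}) its domain contains the image of \(U_\Sigma(u^5)\). The resulting maps \(U_\Sigma(u^5) \to H\) agree on the root subgroups, so they define a homomorphism on \(S(u^5)\).
\end{proof}

Put \(S_s = \stlin\bigl(\Phi, A^{(\infty, s)}\bigr)\), and let \(\can\) denote the natural morphisms \(S_{sk} \to S_s\). As in \cite{cosheaves}, a \textit{crossed pro-module} over a group \(\Gamma\) is a pro-group \(Y\) with a morphism \(\partial \colon Y \to \Gamma\) and an action \(\Gamma \times Y \to Y\). The action is a morphism of pro-sets, \(\partial\) is equivariant, and \(\up{\partial x}y = \up xy\). In particular, the levels at which the action is defined must not depend on the acting element.

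\begin{theorem} \label{action}
For all \(g \in G\) and \(u \in K\) there is a homomorphism \(c_g \colon S(u^\bullet) \to S(u)\) with \(\stmap \circ\, c_g = \up g{\stmap}\). The natural morphisms from \(S_s\) to \(G\) and to \(\stlin(\Phi, A)\) are crossed pro-modules in a unique way. The morphisms \(\can\) preserve these structures.
\end{theorem}
\begin{proof}
Let \(v = u^N\). For each prime \(\p\) take a Gauss word \(w\) for the image of \(g\). The morphism \(c_w\) gives a homomorphism \(S(v^n k) \to S(v)\) lifting conjugation by \(g\), where \(k \notin \p\) and \(n\) is bounded. Choose finitely many such homomorphisms \(h_i\) whose elements \(k_i\) generate the unit ideal.

On \(S(v^n k_i k_j)\) both \(h_i\) and \(h_j\) lift conjugation by \(g\). The homomorphisms \(\up{h_i(x_\alpha(p))}{h_j}\) and \(h_j \circ c_a\), with \(c_a\) from theorem \ref{root-conj}, both lift conjugation by \(g\, t_\alpha(a)\). By (\ref{rigidity}), conditions (a) and (b) hold with \(H = S(u)\) once \(v^n\) and the \(k_i\) are replaced by bounded powers. Lemma \ref{gluing} now gives \(c_g\), with an exponent independent of the number of pieces. It lifts conjugation by \(g\) because of (\ref{partition}).

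Take \(u = s^{Nm}\) and pass to level \(s^m\). We need the resulting maps to be compatible for different \(m\), to commute with \(\can\), and to satisfy
\[c_1(y) = y, \qquad c_{gg'}(y) = c_g(c_{g'}(y)), \qquad c_{\stmap(x)}(y) = \up xy.\]
Each of these conditions equates two homomorphisms with the same composite to \(G\). By (\ref{rigidity}) it holds at a level independent of \(g\), \(g'\), and \(x\). So \(S_s\) is a crossed pro-module over \(G\).

Let \(\stlin(\Phi, A)\) act through \(\stmap\). The morphism \(S_s \to S(1)\) is equivariant by (\ref{rigidity}) for \(u = 1\). Finally, the action in any crossed pro-module structure lifts conjugation in \(G\), so it equals ours by (\ref{rigidity}).
\end{proof}

By uniqueness, these are the structures constructed in \cite{cosheaves}. For \(s = 1\) we recover the crossed module \(\stlin(\Phi, A) \to G(\Phi, A)\). Also, by (\ref{rigidity}), a root element \(t_\alpha(a)\) acts by the map \(c_a\) of theorem \ref{root-conj}, uniformly in \(a\).

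\begin{theorem} \label{cosheaf}
Let \(s \in \sum_{i = 1}^r k_i K\).
\begin{enumerate}
\item Let \(f_i \colon S_{sk_i} \to Y\) be morphisms of pro-groups. Suppose that \(f_i\) and \(f_j\) agree on \(S_{sk_ik_j}\) and that \(\up{f_i(x)}{f_j(y)} = f_j\bigl(\up{\stmap(x)}y\bigr)\) for all \(i\), \(j\). Then there is a unique morphism \(f \colon S_s \to Y\) with \(f \circ \can = f_i\) for all \(i\).
\item The precosheaf \(k \mapsto \stlin\bigl(\Phi, A^{(\infty, k)}\bigr)\) is a cosheaf of crossed pro-modules over \(\Gamma\), both for \(\Gamma = G(\Phi, A)\) and for \(\Gamma = \stlin(\Phi, A)\). That is, morphisms of crossed pro-modules \(f_i \colon S_{sk_i} \to Y\) that agree on the \(S_{sk_ik_j}\) extend uniquely to a morphism of crossed pro-modules \(S_s \to Y\).
\end{enumerate}
\end{theorem}
\begin{proof}
For \(m \geq 1\) the element \(u = s^{4mr}\) lies in \(\sum_i k_i^{4m} K\). By (\ref{partition}),
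\begin{equation} \label{joint-epi}
\text{homomorphisms on } S(s^m) \text{ that agree on all } S((sk_i)^m) \text{ agree on } S(s^m u^2).
\end{equation}
This proves uniqueness in both claims. It also allows us to construct \(f\) one component of \(Y\) at a time, so in the first claim we may assume that \(Y\) is a group.

For large \(m\) the \(f_i\) are represented by homomorphisms \(S((sk_i)^m) \to Y\) that satisfy the assumed identities. Their restrictions to \(S(uk_i^m)\) satisfy (a) and (b), because root elements act as in theorem \ref{root-conj}. Lemma \ref{gluing}, applied to \(u\) and the \(k_i^m\), gives a homomorphism \(S(u^5) \to Y\) representing \(f\). Its level depends only on \(m\) and \(r\). So the argument also applies to families depending on a pro-set of parameters, as in \cite[theorem 3]{cosheaves}.

In the second claim we have
\[\up{f_i(x)}{f_j(y)} = \up{\partial f_i(x)}{f_j(y)} = f_j\bigl(\up{\stmap(x)}y\bigr),\]
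so the first claim gives a morphism of pro-groups \(f\). It commutes with the morphisms to \(\Gamma\) by uniqueness. Finally, fix a component of \(Y\). For large \(m\), independent of \(g \in \Gamma\), the maps \(x \mapsto f(\up gx)\) and \(x \mapsto \up g{f(x)}\) are homomorphisms on \(S(s^m)\) that agree on all \(S((sk_i)^m)\). By (\ref{joint-epi}) they agree at a level independent of \(g\). Hence \(f\) is equivariant.
\end{proof}

\end{document}
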